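\documentclass[a4paper,12pt]{article}
\usepackage[a4paper, total={6.5in, 8.8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PO}{\mathbb{P}_{\mathcal{O}}}
\newcommand{\EO}{\mathbb{E}_{\mathcal{O}}}
\newcommand{\EG}{\mathbb{E}_{\mathcal{G}}}

\title{A Counting Proof for the Expected Number of\\ Pairwise Stable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Herings, Predtetchinski, and Seel (2026) consider $n$ individuals with independent random utilities over networks. They find a closed form for the expected number of pairwise stable networks and show that its ratio to $c_n=2^{n(n-1)/2}(2/(n+1))^n$ is asymptotically between $\sqrt e$ and $e$. We give a short counting proof of these results, including both of their bounds for finite $n$. It uses only rankings, and needs neither integrals nor a Taylor expansion.

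The count shows that the ratio equals their upper bound times the probability that no two individuals choose each other in a simple random choice experiment. This probability tends to $1/\sqrt e$. The ratio therefore converges to $\sqrt e$, which answers a question they left open.
\end{abstract}

\section{Introduction}

In the theory of network formation of Jackson and Wolinsky (1996), one individual can sever a link, whereas it takes two to form one. A network that survives both kinds of deviation is called pairwise stable. Herings, Predtetchinski, and Seel (2026), henceforth HPS, ask how many such networks there are when all utilities are drawn independently from an atomless distribution.

Let $s_n$ be this number in a population of size $n$, and let
\[
c_n=2^{\frac{n(n-1)}{2}}\big(\tfrac{2}{n+1}\big)^n .
\]
The main results of HPS, their Theorems~4.2--4.5, are a closed form for $\E(s_n)$, the bounds
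\begin{equation}\label{eq:bounds}
\exp\Big(\frac{n(n-1)}{2(n+1)^2}\Big)\;\le\;\frac{\E(s_n)}{c_n}\;\le\;\Big(1+\frac1n\Big)^n\Big(1-\frac1{2^n}\Big)^n,
\end{equation}
and the conclusion that all limit points of $\E(s_n)/c_n$ lie in $[\sqrt e,e]$. They leave open whether the ratio converges.

Their proof, the only one we know of, conditions on the utilities at a network and writes the probability that it is stable as an $n$-fold integral. These integrals are summed and evaluated to give the closed form. The lower bound is extracted from the closed form by Jensen's inequality and a third-order Taylor expansion. The upper bound comes from a separate estimate of the integrand.

We count in the opposite order. Say that an individual objects to a pair she belongs to if she would like to switch it, from linked to unlinked or the reverse. The pattern of objections has the same distribution at every network. We may therefore fix the pattern first and count the networks that are stable under it. This is easy: each one-sided objection halves the number of candidates, and a mutual objection leaves none. The result is the identity
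\[
\frac{\E(s_n)}{c_n}=\Big(1+\frac1n\Big)^n\Big(1-\frac1{2^n}\Big)^n\cdot\Q_n(\text{no mutual objection}),
\]
where under $\Q_n$ each individual independently objects to a truncated geometric number of random pairs.

The upper bound in \eqref{eq:bounds} now just says that a probability is at most one. The asymptotic result comes from the same identity, without the closed form and without a separate lower bound. Under $\Q_n$ there is about half a mutual objection on average, and inclusion--exclusion shows that the probability of none tends to $e^{-1/2}$. So $\E(s_n)/c_n$ tends to $e\cdot e^{-1/2}=\sqrt e$. The closed form and the lower bound for finite $n$ take a few more lines each.

Several ingredients are borrowed. HPS also sum over networks one pair at a time, and our equation \eqref{eq:count} is a discrete counterpart of their integral formula, which they relate to the formula of Knuth (1976) for stable matchings. For the closed form and the finite lower bound, we keep their device of multiplying out a product and their use of Jensen's inequality. A ranking argument replaces their integration, and a symmetry replaces their Taylor expansion. The variance argument in Section~\ref{sec:var} is theirs.

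The number of mutual choices among individuals who choose at random is a classical statistic in sociometry; see Katz and Wilson (1956). Our computation of the probability that it vanishes is the standard Poisson sieve, used in the same way by Bollob\'as (1980) to count regular graphs. What we add is the reduction of pairwise stability to this problem, and the limit that results.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:prob} introduces objections. The main results are proved in Section~\ref{sec:exp}. Section~\ref{sec:var} passes from the expectation to almost sure convergence, and Section~\ref{sec:disc} concludes. No proof relies on a result of HPS.

\section{Networks with Random Utilities}\label{sec:model}

Our notation follows HPS. The population is $I_n=\{1,\ldots,n\}$, and $L_n$ is the set of its $\ell_n=n(n-1)/2$ unordered pairs $ij$. A network is a set $g\subseteq L_n$, whose members are called links, and $G_n$ is the set of networks. We write $g\triangle ij$ for the network obtained from $g$ by removing $ij$ if it is present and adding it otherwise. The utilities $u_i(g)$, for $i\in I_n$ and $g\in G_n$, are independent draws from one atomless distribution. Almost surely, there are no ties.

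\begin{defn}[Jackson and Wolinsky, 1996]\label{def:ps}
A network $g$ is \emph{pairwise stable} if the inequality $u_k(g)\ge u_k(g\triangle ij)$ holds for both $k\in\{i,j\}$ whenever $ij\in g$, and for at least one $k\in\{i,j\}$ whenever $ij\in L_n\setminus g$.
\end{defn}

Let $S_g$ be the event that $g$ is pairwise stable, and put
\[
s_n=\sum_{g\in G_n}1_{S_g},\qquad s_n^*=\frac{s_n}{c_n}.
\]
As $s_1=c_1=1$, the case $n=1$ is trivial, and we take $n\ge2$ throughout.

\section{The Probability that a Given Network Is Stable}\label{sec:prob}

In this section, we describe stability in terms of objections, whose distribution does not depend on the network.

An \emph{objection profile} is a list $O=(O_1,\ldots,O_n)$ of sets $O_i\subseteq I_n\setminus\{i\}$. If $j\in O_i$, we say that $i$ objects to the pair $ij$. Let
\[
K_i=\#O_i,\qquad b_{ij}=1_{\{j\in O_i\}}+1_{\{i\in O_j\}},\qquad M=\#\{ij\in L_n: b_{ij}=2\}.
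\]
These count the objections by $i$, the objections to $ij$, and the pairs with a mutual objection. We say that $O$ \emph{supports} $g$ if $b_{ij}=0$ for all $ij\in g$ and $b_{ij}\le1$ for all $ij\in L_n\setminus g$.

The utilities determine a profile $O(g)$ at each network $g$, given by
\[
O_i(g)=\{j\ne i: u_i(g\triangle ij)>u_i(g)\}.
\]
By Definition~\ref{def:ps}, $g$ is pairwise stable exactly when $O(g)$ supports $g$.

\begin{lem}\label{lem:rank}
The profile $O(g)$ has the same distribution $\PO$ for every $g\in G_n$, so that
\[
\pr(S_g)=\PO(O\text{ supports }g).
\]
Under $\PO$, the sets $O_1,\ldots,O_n$ are independent. Moreover:
\begin{enumerate}
\item $K_i$ is uniform on $\{0,\ldots,n-1\}$ and, given $K_i$, all sets $O_i$ of that size are equally likely.
\item The probability that $O_i$ contains none of $d$ specified other individuals is $1/(d+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
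The set $O_i(g)$ records which of the $n-1$ networks $g\triangle ij$ individual $i$ ranks above $g$. Whatever $g$ is, her ranking of these $n$ networks is uniformly random and independent of the rankings of the others. The position of $g$ in it is uniform, which together with symmetry gives~(1). The event in~(2) is that $g$ comes first among $d+1$ specified networks.
\end{proof}

A profile that supports $g$ supports every subset of $g$. So the lemma also shows that adding links cannot raise $\pr(S_g)$, which is Theorem~3.3 of HPS.

\section{The Expected Number of Stable Networks}\label{sec:exp}

We derive two exact expressions for the expectation, then the bounds \eqref{eq:bounds}, and finally the limit.

\subsection{Two Exact Expressions}

Sum the formula of Lemma~\ref{lem:rank} over $g$. This shows that $\E(s_n)$ is the expected number of networks supported by a single random profile. Such a network can be chosen pair by pair. A pair without objections may be linked or not, a pair with one objection must be unlinked, and a pair with two objections leaves no option. Hence
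\begin{equation}\label{eq:count}
\E(s_n)=\EO\Big(\prod_{ij\in L_n}(2-b_{ij})\Big).
\end{equation}

Let $\Q_n$ be the following distribution on profiles. Independently of the others, each individual $i$ draws $K_i$ according to
\[
\Q_n(K_i=k)=\frac{2^{-k-1}}{1-2^{-n}},\qquad k=0,\ldots,n-1,
\]
and then picks a uniformly random set $O_i\subseteq I_n\setminus\{i\}$ of size $K_i$.

\begin{thm}\label{thm:identity}
For every $n$,
\[
\E(s_n^*)=\Big(1+\frac1n\Big)^n\Big(1-\frac1{2^n}\Big)^n\,\Q_n(M=0).
\]
\end{thm}

\begin{proof}
The product in \eqref{eq:count} is zero if $M>0$. If $M=0$, exactly $K_1+\cdots+K_n$ of its factors equal $1$ and the others equal $2$. Thus
\[
\E(s_n)=2^{\ell_n}\sum_{O:\,M=0}\PO(O)\prod_{i=1}^n2^{-K_i}.
\]
With $z=\frac2n(1-2^{-n})$, we have $\frac1n2^{-k}=z\,\Q_n(K_i=k)$. By Lemma~\ref{lem:rank}, each summand therefore equals $z^n\Q_n(O)$. So $\E(s_n)=2^{\ell_n}z^n\,\Q_n(M=0)$, and it remains to divide by $c_n$.
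\end{proof}

\begin{exmp}
Under $\Q_3$, an individual makes $0$, $1$, or $2$ objections with probabilities $\frac47$, $\frac27$, and $\frac17$. She objects to a given pair of hers with probability $\frac27$, and to both with probability $\frac17$. By inclusion--exclusion,
\[
\Q_3(M=0)=1-3\big(\tfrac27\big)^2+3\big(\tfrac27\big)^2\tfrac17-\big(\tfrac17\big)^3=\tfrac{270}{343}.
\]
Since $c_3=1$, we get $\E(s_3)=(\frac76)^3\cdot\frac{270}{343}=\frac54$, the value that HPS find by integration.\hfill$\triangle$
\end{exmp}

The second expression is the closed form of HPS. It involves what they call the seniority degree of $i$ in $g$,
\[
X_i(g)=1+\#\{j>i: ij\in g\}+\#\{j<i: ij\notin g\}.
\]

\begin{thm}\label{thm:closed}
For every $n$,
\[
\E(s_n)=\sum_{g\in G_n}\prod_{i=1}^n\frac1{X_i(g)}.
\]
\end{thm}

\begin{proof}
Write $2-b_{ij}=1_{\{j\notin O_i\}}+1_{\{i\notin O_j\}}$ and multiply out the product in \eqref{eq:count}. Each term selects one member of every pair, and is the indicator that nobody objects to a pair in which she is selected. Index the terms by $g\in G_n$: for $i<j$, select $i$ if $ij\in g$ and $j$ otherwise. Then $i$ is selected in $X_i(g)-1$ pairs. By Lemma~\ref{lem:rank}, the term has expectation $\prod_i1/X_i(g)$.
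\end{proof}

\subsection{Lower and Upper Bounds}

\begin{thm}\label{thm:bounds}
The bounds \eqref{eq:bounds} hold for every $n$. In particular,
\[
\sqrt e\le\liminf_{n\to\infty}\E(s_n^*)\le\limsup_{n\to\infty}\E(s_n^*)\le e.
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:identity}, since $\Q_n(M=0)\le1$.

For the lower bound, draw $g$ uniformly from $G_n$ and write $\EG$ for the expectation. Then $X_i=\frac{n+1}2(1+Y_i)$, where $(n+1)Y_i$ is a sum of $n-1$ independent fair signs. Theorem~\ref{thm:closed} reads $\E(s_n^*)=\EG\big(\prod_i(1+Y_i)^{-1}\big)$. Using in turn Jensen's inequality, the fact that $Y_i$ and $-Y_i$ have the same distribution, and $-\ln(1-t)\ge t$, we obtain
\[
\ln\E(s_n^*)\ge-n\,\EG\ln(1+Y_1)=-\frac n2\,\EG\ln(1-Y_1^2)\ge\frac n2\,\EG(Y_1^2)=\frac{n(n-1)}{2(n+1)^2}.
\]
The two bounds converge to $\sqrt e$ and $e$, respectively.
\end{proof}

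This completes the proof of Theorems~4.2--4.5 of HPS.

\subsection{The Limit}

The next result closes the gap between $\sqrt e$ and $e$. It rests on Theorem~\ref{thm:identity} alone, so a reader interested only in the asymptotics can skip Theorems~\ref{thm:closed} and~\ref{thm:bounds}.

\begin{thm}\label{thm:limit}
The expectation $\E(s_n^*)$ converges to $\sqrt e$ as $n\to\infty$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:identity}, we must show that $\Q_n(M=0)\to e^{-1/2}$.

Let $q_d$ be the $\Q_n$-probability that $O_i$ contains $d$ specified other individuals, so $q_0=1$. Given $K_i=k$, this probability is at most $(k/(n-1))^d$, with equality for $d=1$. The $d$-th moment of $K_i$ converges to $\sum_{k\ge0}k^d2^{-k-1}$, which is finite and equals $1$ for $d=1$. Hence $nq_1\to1$, and $q_d=O(n^{-d})$ for each fixed $d$.

Fix $r\ge1$ and let $B_r$ be the $\Q_n$-expectation of $\binom Mr$. By independence across individuals,
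\[
B_r=\sum_{h\subseteq L_n,\ \#h=r}\ \prod_{i=1}^n q_{\deg_i(h)},
\]
where $\deg_i(h)$ is the number of pairs in $h$ that contain $i$. These degrees add up to $2r$, so the terms are uniformly $O(n^{-2r})$. Only $O(n^{2r-1})$ sets $h$ involve fewer than $2r$ individuals, and their total contribution vanishes. Every other $h$ consists of $r$ disjoint pairs. Therefore
\[
B_r=\frac{n(n-1)\cdots(n-2r+1)}{2^r\,r!}\,q_1^{2r}+O(1/n)\;\longrightarrow\;\frac{1}{2^r\,r!}.
\]

Put $B_0=1$. The sum $\sum_{r=0}^t(-1)^r\binom Mr$ equals $1$ if $M=0$ and $(-1)^t\binom{M-1}t$ otherwise. Taking expectations gives the Bonferroni inequalities: $\sum_{r=0}^t(-1)^rB_r$ is an upper bound on $\Q_n(M=0)$ for even $t$ and a lower bound for odd $t$. Letting first $n$ and then $t$ tend to infinity, we find that $\Q_n(M=0)\to\sum_{r\ge0}(-1/2)^r/r!=e^{-1/2}$.
\end{proof}

\section{The Variance of the Number of Stable Networks}\label{sec:var}

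We repeat the short variance argument of HPS, their Theorem~5.4, and combine it with Theorem~\ref{thm:limit}.

\begin{thm}\label{thm:var}
For every $n$, the variances satisfy $\sigma^2(s_n)\le\ell_n^2\,\E(s_n)$ and $\sigma^2(s_n^*)\le e\,\ell_n^2/c_n$.
\end{thm}

\begin{proof}
Fix $g$ and consider the covariance of $1_{S_g}$ and $1_{S_{g'}}$. If $g'$ differs from $g$ in three or more pairs, the two events depend on disjoint sets of utilities, and the covariance is zero. If it differs in one pair, both networks can be stable only in case of a tie, and the covariance is at most zero. There remain $1+\binom{\ell_n}2\le\ell_n^2$ networks $g'$, each with covariance at most $\pr(S_g)$. Summing over $g$ gives the first inequality. The second follows on dividing by $c_n^2$, since $\E(s_n^*)\le e$ by Theorem~\ref{thm:identity}.
\end{proof}

\begin{cor}
Let the random variables $s_n$ be defined, in any way, on a common probability space. Then $s_n^*\to\sqrt e$ almost surely and in $L_2$. In particular, $s_n\to\infty$ and $2^{-\ell_n}s_n\to0$ almost surely.
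\end{cor}

\begin{proof}
For $n\ge7$ we have $c_n=(2^{(n+1)/2}/(n+1))^n\ge2^n$. By Theorem~\ref{thm:var}, the series $\sum_n(s_n^*-\E(s_n^*))^2$ has finite expectation. Its terms thus tend to zero, both in mean and almost surely, and Theorem~\ref{thm:limit} gives the first claim. The second holds because $c_n\to\infty$ and $2^{-\ell_n}c_n=(2/(n+1))^n\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:identity} explains the two constants of HPS. Their upper bound is what one obtains by letting every objection halve the number of candidate networks, as if objections never met. This gives $e$. Accounting for mutual objections costs a factor $e^{-1/2}$, so it is their lower bound that is asymptotically exact.

HPS suggest monotonicity of the sequence $\E(s_n^*)$ as a way to establish its convergence. Theorem~\ref{thm:limit} does not need this property, and we have not determined whether it holds.

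\section*{References}
\begin{description}
\item[\sc Bollob\'as, B. (1980),] ``A Probabilistic Proof of an Asymptotic Formula for the Number of Labelled Regular Graphs,'' \emph{European Journal of Combinatorics, 1}, 311--316.
\item[\sc Herings, P.J.J., A. Predtetchinski, and C. Seel (2026),] ``The Expected Number of Pairwise Stable Networks,'' arXiv:2606.23440.
\item[\sc Jackson, M.O., and A. Wolinsky (1996),] ``A Strategic Model of Social and Economic Networks,'' \emph{Journal of Economic Theory, 71}, 44--74.
\item[\sc Katz, L., and T.R. Wilson (1956),] ``The Variance of the Number of Mutual Choices in Sociometry,'' \emph{Psychometrika, 21}, 299--304.
\item[\sc Knuth, D.E. (1976),] \emph{Mariages Stables}, Les Presses de l'Universit\'e de Montr\'eal, Montr\'eal.
\end{description}

\end{document}
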